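\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\let\cal=\mathcal
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\newcommand{\rmd}{{\rm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Wasserstein rate for sequential systems]{A short proof of the Wasserstein rate in the invariance principle for sequential dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Liu and Wang on the Wasserstein rate in the invariance principle for sequential dynamical systems. The dynamics enters only through uniform estimates for the conditional mean and the conditional variance of the Birkhoff sums. A Skorokhod embedding and Taylor's formula then yield the rate $\Sigma_n^{-1/2}\sqrt{\log\Sigma_n}$, however slowly the variance $\Sigma_n^2$ grows. This slightly improves the original rate $\Sigma_n^{-1/2+\delta}$.
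\end{abstract}

\maketitle

\section{Introduction}

Birkhoff sums of a chaotic map behave in many respects like sums of independent random variables. Much of this behaviour survives when the iterates of one map are replaced by compositions $T_n\circ\cdots\circ T_1$ of different maps, that is, by a sequential dynamical system. The summands are then no longer stationary, and the variance $\Sigma_n^2$ of the $n$th sum may grow arbitrarily slowly. Error terms must therefore be expressed through $\Sigma_n$ and not through $n$.

For sequences of piecewise expanding maps, Conze and Raugi \cite{CR07} proved the central limit theorem by adapting Gordin's martingale approximation \cite{G69}. The almost sure invariance principle was proved by Haydn et al.\ \cite{HNTV17} under a growth condition on the variance. Dolgopyat and Hafouta \cite{DH24} removed that condition and also obtained Berry--Esseen bounds.

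We are concerned with the speed at which the partial sum process $W_n$ approaches a Brownian motion $B$. It is measured by the Wasserstein distance
\[
\cal W_p(X,Y)=\inf\Big\{\big\|\sup_{t\in[0,1]}|X'(t)-Y'(t)|\big\|_p:\ X'=_dX,\ Y'=_dY\Big\},\quad p\ge1.
\]
For a single map, rates in the invariance principle are due to Antoniou and Melbourne \cite{AM19} in the L\'evy--Prokhorov distance and to Liu and Wang \cite{LWdet} in $\cal W_p$. Hafouta \cite{H23} treated non-stationary mixing arrays. For sequential systems whose transfer operators lose memory exponentially fast, Liu and Wang \cite[Theorem~2.1]{LW} proved that $\cal W_p(W_n,B)=O(\Sigma_n^{-1/2+\delta})$ for all $\delta>0$, with no growth condition. Later, Liu et al.\ \cite{LSVW} carried this method over to random Young towers. Recently, Fleming-V\'azquez and Wang \cite{FW26} handled slowly mixing sequential systems by Bernstein's block method. Under superpolynomial mixing they reach the same exponent, provided that the variance grows polynomially.

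The proof in \cite{LW} starts from a maximal inequality, adapted from \cite{DH24} and proved by induction on the exponent. It passes from $W_n$ to $B$ through a chain of auxiliary processes with different time parametrizations. These are compared by means of a block decomposition, estimates for the quadratic variation, the Skorokhod embedding and several exceptional sets.

In this paper, we prove the theorem of Liu and Wang, with the factor $\Sigma_n^\delta$ reduced to $\sqrt{\log(1+\Sigma_n)}$, from two elementary estimates. The first (Proposition~\ref{cond}) says that conditioning a Birkhoff sum on the future of the orbit changes its mean and its variance by $O(1)$. Consequently, after a Skorokhod embedding, the conditional expectation of the time still to elapse is deterministic up to $O(1)$. The second (Proposition~\ref{clock}) says that such an increasing sequence of times fluctuates only on the scale of the square root of its total mean. Brownian continuity then finishes the proof. We need no blocks, no exceptional sets, no induction on the exponent and no $L^p$ estimates for Birkhoff sums or quadratic variations. The results we quote are Doob's inequality and textbook facts about Brownian motion.

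Several ingredients come from earlier work. The martingale is that of \cite{CR07,LW}. The plan of embedding it, using Brownian continuity and reversing time is that of \cite{LWdet,LW}, and the embedding of martingales goes back to Strassen \cite{S67}. Conditions on the first two conditional moments of partial sums are familiar in strong approximation; see \cite{E86,DDM12}. Our bound on the conditional variance plays the part of the secondary martingale-coboundary decomposition of \cite{KKM18,LSVW}. The use of Taylor's formula in Proposition~\ref{clock} is modelled on the moment inequalities of Rio \cite{R00} and Dedecker and Doukhan \cite{DD03}. What shortens the proof is to apply that device to the embedding times themselves: their increments are nonnegative, so the error terms add up to the very quantity being estimated.

The paper is arranged as follows. Section~2 describes the setting and states the theorem. Section~3 contains the two estimates, and Section~4 completes the proof. Section~5 recalls the applications. Appendix~A states the facts about Brownian motion. Appendix~B, which is not part of the proof, shows that two regularity conditions used tacitly in \cite{LW} cannot be omitted.

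Throughout, $\|\cdot\|_p$ is the $L^p$-norm, $=_d$ is equality in law, and inequalities between random variables hold almost surely. The letter $C$ stands for positive constants, not always the same, that do not depend on $n$ or on any other time index.

\section{Setting and main result}
We keep the framework and most of the notation of \cite{CR07,HNTV17,LW}.

\subsection{Sequential dynamical systems}
Let $m$ be the normalized Lebesgue measure on $M$, which is a torus or a compact subset of $\R^d$, and let $\cal B$ be the Borel $\sigma$-algebra. Functions on $M$ are regarded as random variables under $m$. Fix maps $T_1,T_2,\ldots$ in a family $\cal F$ of non-invertible non-singular maps of $M$. Their transfer operators $P_k$ are determined by $\int P_kf\cdot g\,\rmd m=\int f\cdot g\circ T_k\,\rmd m$ for $f\in L^1$ and $g\in L^\infty$. Put
\[
\cal T^k:=T_k\circ\cdots\circ T_1,\qquad \cal P^k:=P_k\cdots P_1,\qquad \cal B_k:=(\cal T^k)^{-1}\cal B,
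\]
where $\cal T^0$ and $\cal P^0$ are identities. The $\sigma$-algebras $\cal B_k$ decrease with $k$. For $F,f\in L^\infty$, duality gives
\begin{equation}\label{dual}
\cal P^k(F\cdot f\circ\cal T^k)=f\,\cal P^kF,\qquad
\E(F|\cal B_k)=\Big(\frac{\cal P^kF}{\cal P^k1}\Big)\circ\cal T^k.
\end{equation}

\subsection{Assumptions}
The observables belong to a Banach space $(\cal V,\|\cdot\|_\alpha)$ of real functions on $M$, with $1\in\cal V$ and $\|v\|_\infty\le C\|v\|_\alpha$.

\smallskip
{\bf Property (DEC).} For some $\gamma\in(0,1)$, all $k>j\ge0$ and all $v\in\cal V$ with $\int v\,\rmd m=0$,
\[
\|P_k\cdots P_{j+1}v\|_\alpha\le C\gamma^{k-j}\|v\|_\alpha.
\]

{\bf Property (MIN).} The densities $\cal P^k1$, $k\ge0$, have a common positive lower bound.

\smallskip
{\bf Property (SUP).} The densities $\cal P^k1$, $k\ge0$, have a common upper bound.

\smallskip
In \cite{LW} these are required for all sequences from $\cal F$; we need them only for the given one. We also make explicit, as part of the setting, the conditions
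\begin{equation}\label{reg}
\|fg\|_\alpha\le C\|f\|_\alpha\|g\|_\alpha\quad(f,g\in\cal V),\qquad \sup_k\|\cal P^k1\|_\alpha<\infty.
\end{equation}
They are not listed in \cite{LW}, but both are used at the start of Section~3 there, where (DEC) is applied to the products $\bar v_k\cal P^k1$ to bound the functions $h_n$ uniformly. They hold in the applications (Section~\ref{app}). If either is dropped, the invariance principle itself can fail (Appendix~\ref{ex}). Note that the second condition includes (SUP).

\subsection{Main result}
Given $v_0,v_1,\ldots\in\cal V$, write
\[
\bar v_i:=v_i-\E(v_i\circ\cal T^i),\quad X_i:=\bar v_i\circ\cal T^i,\quad S_k:=\sum_{i=0}^{k-1}X_i,\quad \Sigma_k^2:=\E S_k^2,
\]
so that $S_0=0$ and $\Sigma_0=0$. When $\Sigma_n>0$, the process studied in \cite{LW} is
\begin{equation}\label{wnt}
W_n(t):=\frac1{\Sigma_n}\bigg[S_{N_n(t)}+\frac{t\Sigma_n^2-\Sigma_{N_n(t)-1}^2}{\Sigma_{N_n(t)}^2-\Sigma_{N_n(t)-1}^2}X_{N_n(t)}\bigg],\quad t\in[0,1],
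\end{equation}
where $N_n(t):=\min\{1\le k\le n:t\Sigma_n^2\le\Sigma_k^2\}$ and $0/0:=0$. By minimality,
\begin{equation}\label{Nn}
\Sigma_{N_n(t)-1}^2\le t\Sigma_n^2\le\Sigma_{N_n(t)}^2,
\end{equation}
so the fraction multiplying $X_{N_n(t)}$ lies in $[0,1]$.

\begin{thm}\label{main}
In the above setting, suppose that (DEC), (MIN) and (SUP) hold and that $\sup_i\|v_i\|_\alpha<\infty$. Let $B$ be a standard Brownian motion, $1\le p<\infty$ and $c>0$. Then there is $C>0$ such that, whenever $\Sigma_n\ge c$,
\[
\cal W_p(W_n,B)\le C\,\Sigma_n^{-\frac12}\sqrt{\log(1+\Sigma_n)}.
\]
In particular, $\cal W_p(W_n,B)\le C_\delta\Sigma_n^{-\frac12+\delta}$ for these $n$ and every $\delta>0$.
\end{thm}

\begin{rem}
The restriction $\Sigma_n\ge c$ loses nothing. If the nonzero $\Sigma_n$ are bounded away from $0$, for instance if $\Sigma_n\to\infty$, the theorem covers every $n$ for which $W_n$ is defined. Otherwise no bound $C\Sigma_n^{-1/2+\delta}$ can hold for all such $n$. Indeed, if $k$ is the first index with $\Sigma_k>0$, then $W_n(0+)=S_k/\Sigma_n$, so $\cal W_2(W_n,B)\ge\Sigma_k/\Sigma_n$. Also, here as in \cite{LW}, the constant must depend on $p$, since $W_n$ is bounded and $B$ is not.
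\end{rem}

\begin{rem}
The paths \eqref{wnt} may jump at finitely many deterministic times. This is harmless. For fixed $n$, all our processes take values in the sum of $C[0,1]$ and a finite-dimensional space of bounded functions. That is a separable Banach space under the supremum norm, so $\cal W_p$ satisfies the triangle inequality.
\end{rem}

\section{Moment estimates}

The following proposition is the only place where the transfer operators are used.

\begin{prop}\label{cond}
Under the assumptions of Theorem~\ref{main}, there is $K>0$ such that for all $k\ge0$,
\[
|X_k|\le K,\qquad |\E(S_k|\cal B_k)|\le K,\qquad |\Var(S_k|\cal B_k)-\Sigma_k^2|\le K.
\]
\end{prop}

\begin{proof}
The first bound holds because $\sup_i\|\bar v_i\|_\alpha<\infty$. Let $F\in L^\infty$ satisfy $\cal P^jF\in\cal V$. Since $\E F=\int\cal P^jF\,\rmd m$, the function $\cal P^jF-(\E F)\cal P^j1$ has mean zero and, by \eqref{reg}, norm at most $C\|\cal P^jF\|_\alpha$. So (DEC) gives
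\begin{equation}\label{loss}
\|\cal P^k(F-\E F)\|_\alpha\le C\gamma^{k-j}\|\cal P^jF\|_\alpha,\quad k\ge j.
\end{equation}
Let $i\le j\le k$. By \eqref{dual}, $\cal P^iX_i=\bar v_i\cal P^i1$ and $\cal P^j(X_iX_j)=\bar v_j\cal P^jX_i$. Applying \eqref{loss} and \eqref{reg} first to $X_i$ and then to $X_iX_j$, we get
\[
\|\cal P^jX_i\|_\alpha\le C\gamma^{j-i},\qquad
\big\|\cal P^k\big(X_iX_j-\E(X_iX_j)\big)\big\|_\alpha\le C\gamma^{k-j}\gamma^{j-i}=C\gamma^{k-i}.
\]
Hence, by \eqref{dual} and (MIN),
\[
|\E(S_k|\cal B_k)|\le C\sum_{l\ge1}\gamma^{l},\qquad
|\E(S_k^2|\cal B_k)-\Sigma_k^2|\le C\sum_{0\le i\le j<k}\gamma^{k-i}\le C\sum_{l\ge1}l\gamma^l.
\]
It remains to recall that $\Var(S_k|\cal B_k)=\E(S_k^2|\cal B_k)-\E(S_k|\cal B_k)^2$.
\end{proof}

The second estimate is purely probabilistic.

\begin{prop}\label{clock}
Let $q\ge2$ be an even integer and $A\ge1$. Let $0=\tau_0\le\tau_1\le\cdots\le\tau_n$ be adapted to a filtration $\{\cal G_j\}$, and put $\theta_j:=\tau_j-\tau_{j-1}$ and $Y_j:=\tau_j-\E\tau_j$. Suppose that for $1\le j\le n$,
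\[
\E\theta_j\le A,\qquad \E(\theta_j^q|\cal G_{j-1})\le A\,\E(\theta_j|\cal G_{j-1}),\qquad |\E(Y_n|\cal G_j)-Y_j|\le A.
\]
Then $\big\|\max_{j\le n}|Y_j|\big\|_q\le C(1+\E\tau_n)^{1/2}$, where $C$ depends only on $A$ and $q$.
\end{prop}

\begin{proof}
Put $Z:=1+\max_j|Y_j|$, $z:=\|Z\|_q$ and $w_j:=\theta_j+\E\theta_j$. The first two hypotheses give $z<\infty$ and $\E(w_j^q|\cal G_{j-1})\le C\,\E(w_j|\cal G_{j-1})$. Moreover,
\[
|Y_j-Y_{j-1}|\le w_j,\qquad \sum_{j=1}^nw_j=Y_n+2\E\tau_n\le Z+2\E\tau_n.
\]
Since $Y_0=0$, Taylor's formula reads
\[
\frac{Y_n^q}{q(q-1)}=\int_0^{Y_n}y^{q-2}(Y_n-y)\,\rmd y=\sum_{j=1}^n\int_{Y_{j-1}}^{Y_j}y^{q-2}(Y_n-y)\,\rmd y.
\]
The limits of the $j$th integral are $\cal G_j$-measurable, so its expectation is unchanged if $Y_n$ is replaced by $\E(Y_n|\cal G_j)$ in the integrand. For $y$ between these limits,
\[
|\E(Y_n|\cal G_j)-y|\le A+w_j,\qquad |y|\le(1+|Y_{j-1}|)(1+w_j).
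\]
Using these bounds and then conditioning on $\cal G_{j-1}$, we obtain
\begin{align*}
\E Y_n^q&\le C\sum_{j=1}^n\E\big[(1+|Y_{j-1}|)^{q-2}(w_j+w_j^q)\big]
\le C\sum_{j=1}^n\E\big[(1+|Y_{j-1}|)^{q-2}w_j\big]\\
&\le C\,\E\big[Z^{q-2}(Z+2\E\tau_n)\big]\le Cz^{q-2}(z+\E\tau_n).
\end{align*}
On the other hand, the third hypothesis and Doob's inequality for the martingale $\E(Y_n|\cal G_j)$ give $z\le1+A+2\|Y_n\|_q$. As $z\ge1$, it follows that $z^2\le C(z+\E\tau_n)$. Thus $z\le C(1+\E\tau_n)^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $n$ with $\Sigma_n\ge c$, and consider the martingale
\[
U_j:=\E(S_n|\cal B_{n-j})-\E(S_n|\cal B_n),\quad 0\le j\le n.
\]
Since $S_n-S_k$ is $\cal B_k$-measurable,
\begin{equation}\label{US}
U_n-U_{n-k}=S_k-\E(S_k|\cal B_k),\quad 0\le k\le n.
\end{equation}
The variables $U_0,\ldots,U_{n-k}$ are also $\cal B_k$-measurable. So Proposition~\ref{cond} yields
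\begin{equation}\label{Uvar}
|U_j-U_{j-1}|\le3K,\qquad \big|\E\big((U_n-U_{n-k})^2\big|U_0,\ldots,U_{n-k}\big)-\Sigma_k^2\big|\le K.
\end{equation}

\medskip
{\bf Step 1. Embedding of the martingale.}

\begin{lem}\label{emb}
On some probability space there are a standard Brownian motion $B$, a filtration $\{\cal G_j\}$ and adapted times $0=\tau_0\le\cdots\le\tau_n$ such that $\{B(\tau_j)\}_{j\le n}=_d\{U_j\}_{j\le n}$ and, with $\theta_j:=\tau_j-\tau_{j-1}$,
\begin{gather}
\E\theta_j\le9K^2,\qquad \E(\theta_j^q|\cal G_{j-1})\le C_q(3K)^{2q-2}\,\E(\theta_j|\cal G_{j-1}),\quad q\ge1,\label{one}\\
\big|\E(\tau_n-\tau_{n-k}|\cal G_{n-k})-\Sigma_k^2\big|\le K,\quad 0\le k\le n.\label{rest}
\end{gather}
\end{lem}

\begin{proof}
We use the standard construction. Let $\mu_j(\cdot|u_0,\ldots,u_{j-1})$ be the conditional law of $U_j-U_{j-1}$ given $U_0,\ldots,U_{j-1}$, chosen centered and supported in $[-3K,3K]$. Take a Brownian motion $B$ and uniform variables $\zeta_1,\ldots,\zeta_n$, all independent. Starting from $\tau_0=0$, we define the times recursively and write $U_j':=B(\tau_j)$ and $\cal G_j:=\sigma(\tau_i,U_i':i\le j)$. Let $\theta_j$ be the time given by Theorem~\ref{sko} for the law $\mu_j(\cdot|U_0',\ldots,U_{j-1}')$ and the Brownian motion $B(\tau_{j-1}+\cdot)-B(\tau_{j-1})$, the pair $(a,b)$ being sampled by means of $\zeta_j$.

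By the strong Markov property, this Brownian motion, $\zeta_j$ and $\cal G_{j-1}$ are independent. Hence Theorem~\ref{sko} applies conditionally on $\cal G_{j-1}$. It shows that $U_j'-U_{j-1}'$ has conditional law $\mu_j(\cdot|U_0',\ldots,U_{j-1}')$, that
\[
\E(\theta_j|\cal G_{j-1})=\E\big((U_j'-U_{j-1}')^2\big|\cal G_{j-1}\big),
\]
and that \eqref{one} holds. By the first of these facts, $U'$ is a $\{\cal G_j\}$-martingale with the same law as $U$, and its conditional law given $\cal G_j$ depends only on $U_0',\ldots,U_j'$. Summing the second and using the orthogonality of martingale increments, we get
\[
\E(\tau_n-\tau_j|\cal G_j)=\E\big((U_n'-U_j')^2\big|\cal G_j\big)=\E\big((U_n'-U_j')^2\big|U_0',\ldots,U_j'\big).
\]
Now \eqref{rest} follows from \eqref{Uvar}.
\end{proof}

{\bf Step 2. Estimation of the embedding times.}

\begin{lem}\label{time}
The random variable
\[
\Delta:=|\tau_n-\Sigma_n^2|+\sup_{t\in[0,1]}\big|\tau_{n-N_n(t)}-(1-t)\Sigma_n^2\big|
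\]
satisfies $\|\Delta\|_{2p}\le C\Sigma_n$.
\end{lem}

\begin{proof}
Taking expectations in \eqref{rest} gives
\begin{equation}\label{mean}
|\E\tau_n-\E\tau_{n-k}-\Sigma_k^2|\le K,\quad 0\le k\le n.
\end{equation}
In particular, $|\E\tau_n-\Sigma_n^2|\le K$ and $|\Sigma_k^2-\Sigma_{k-1}^2|\le2K+9K^2$. By \eqref{Nn}, the latter implies $|\Sigma_{N_n(t)}^2-t\Sigma_n^2|\le C$, so \eqref{mean} yields $|\E\tau_{n-N_n(t)}-(1-t)\Sigma_n^2|\le C$. With $Y_j:=\tau_j-\E\tau_j$, we therefore have $\Delta\le C+2\max_j|Y_j|$.

Comparing \eqref{rest} with \eqref{mean} shows that $|\E(Y_n|\cal G_j)-Y_j|\le2K$. In view of \eqref{one}, Proposition~\ref{clock} applies with any even $q\ge2p$. It gives $\|\Delta\|_{2p}\le C(1+\Sigma_n)\le C\Sigma_n$.
\end{proof}

{\bf Step 3. Comparison with the Brownian motion.}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{wnt}, \eqref{US} and Proposition~\ref{cond}, $W_n(t)$ differs from $(U_n-U_{n-N_n(t)})/\Sigma_n$ by at most $2K/\Sigma_n$, uniformly in $t$. By Lemma~\ref{emb}, the latter process has the same law as
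\[
W_n'(t):=\beta\big(\tau_n/\Sigma_n^2\big)-\beta\big(\tau_{n-N_n(t)}/\Sigma_n^2\big),\quad\text{where }\beta(s):=B(\Sigma_n^2s)/\Sigma_n.
\]
Both $\beta$ and $B'(t):=\beta(1)-\beta(1-t)$, $t\in[0,1]$, are standard Brownian motions. Let $\omega$ and $\Lambda$ be as in Proposition~\ref{mod}, applied to $\beta$. Since $\omega(h)$ increases and $\omega(h)/h$ decreases, $\omega(\lambda h)\le(1+\lambda)\omega(h)$ for $\lambda\ge0$. Hence
\[
\sup_{t\in[0,1]}|W_n'(t)-B'(t)|\le2\Lambda\,\omega\big(\Delta/\Sigma_n^2\big)\le2\Lambda\,(1+\Delta/\Sigma_n)\,\omega(1/\Sigma_n).
\]
By the Cauchy--Schwarz inequality, Lemma~\ref{time} and $\Sigma_n\ge c$, we conclude that
\[
\cal W_p(W_n,B)\le\frac{2K}{\Sigma_n}+2\|\Lambda\|_{2p}\Big(1+\frac{\|\Delta\|_{2p}}{\Sigma_n}\Big)\omega\Big(\frac1{\Sigma_n}\Big)\le C\sqrt{\frac{\log(1+\Sigma_n)}{\Sigma_n}}.\qedhere
\]
\end{proof}

\section{Applications of Theorem~\ref{main}}\label{app}

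In concrete examples one starts from a uniform Doeblin--Fortet--Lasota--Yorke inequality: for some $\rho\in(0,1)$,
\begin{equation}\label{dfly}
\|\cal P^kv\|_\alpha\le C\rho^k\|v\|_\alpha+C\|v\|_1,\quad v\in\cal V,\ k\ge1.
\end{equation}
Taking $v=1$ gives the second condition in \eqref{reg}. The first holds for the usual spaces of H\"older functions, quasi-H\"older functions and functions of bounded variation on an interval. So Theorem~\ref{main} has the following consequence.

\begin{cor}
Let $\cal V$ be one of these spaces. Assume \eqref{dfly}, (DEC), (MIN), $\sup_i\|v_i\|_\alpha<\infty$ and $\Sigma_n\to\infty$. Then $\cal W_p(W_n,B)=O(\Sigma_n^{-1/2}\sqrt{\log\Sigma_n})$ as $n\to\infty$, for every $1\le p<\infty$. If $\Sigma_n^2/n$ has a positive limit, this is $O(n^{-1/4}\sqrt{\log n})$.
\end{cor}

This covers the systems of \cite[Section~5]{LW}: $\beta$-transformations, piecewise expanding maps with additive noise and covering maps, in each case close enough to a fixed map. The hypotheses are verified for them in \cite{CR07} and \cite[Section~7]{HNTV17}.

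\appendix

\section{Two facts about Brownian motion}

Let $B$ be a standard Brownian motion on $[0,\infty)$.

\begin{thm}[Skorokhod; see {\cite[Appendix~I]{HH80}, \cite[Chapter~14]{K02}}]\label{sko}
Let $\mu$ be a centered probability measure on $\R$ with bounded support. Let $(a,b)$ be independent of $B$, with law
\[
\mu(\{0\})\,\delta_{(0,0)}+\Big(\int x^+\,\rmd\mu\Big)^{-1}(b-a)1_{\{a<0<b\}}\,\mu(\rmd a)\mu(\rmd b),
\]
the second term being absent if $\mu=\delta_0$. Put $\theta:=\inf\{t\ge0:B(t)\in\{a,b\}\}$. Then $B(\theta)$ has law $\mu$, $\E\theta=\int x^2\,\rmd\mu$, and $\E\theta^q\le C_q\int|x|^{2q}\,\rmd\mu$ for $q\ge1$, where $C_q$ depends only on $q$.
\end{thm}

\begin{prop}\label{mod}
Let $\omega(h):=h+\sqrt{h\log(1+1/h)}$ and $\omega(0):=0$. Then
\[
\Lambda:=\sup\bigg\{\frac{|B(u)-B(s)|}{\omega(|u-s|)}:\ 0\le s\le1,\ u\ge0,\ u\ne s\bigg\}
\]
has finite moments of all orders.
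\end{prop}

\begin{proof}
By L\'evy's theorem \cite[Chapter~I]{RY99}, the modulus of continuity of $B$ on $[0,2]$ is almost surely $O(\sqrt{h\log(1/h)})$ as $h\to0$. Also $B(u)/u\to0$ as $u\to\infty$. So $\Lambda<\infty$ almost surely, and by continuity we may restrict $s,u$ to be rational. Fernique's theorem \cite{F70} states that if the supremum of the absolute values of a countable centered Gaussian family is almost surely finite, then it has Gaussian tails.
\end{proof}

\section{The conditions \eqref{reg} cannot be omitted}\label{ex}

In each example $M=[0,1]$, the properties (DEC), (MIN) and (SUP) hold for all sequences from $\cal F$, and one of the two conditions in \eqref{reg} holds. Yet $W_n$ does not converge in law to $B$ along a sequence on which $\Sigma_n\to\infty$. Functions equal almost everywhere are identified.

\begin{exam}[Products]
Let $\cal F=\{T\}$, where $T$ preserves each half of $[0,1]$ and acts on it as a rescaled doubling map. Let $v_i=v:=1_{[0,1/4)}-1_{[1/4,1/2)}$, and let $\cal V$ be the span of $1$ and $v$ with the supremum norm. The transfer operator fixes $1$ and annihilates $v$, so the three properties hold and $\Sigma_n^2=n/2$. However, $W_n\equiv0$ with probability at least $1/2$.
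\end{exam}

\begin{exam}[Densities]
Let $\cal V=BV$, $D(x)=2x\bmod1$, $R(x)=1-|2x-1|$ and $r=1_{[0,1/2)}-1_{[1/2,1]}$. Call $u$ odd if $u(1-x)=-u(x)$. The function $Z_L:=\sum_{i=0}^{L-1}r\circ D^i$ is odd and is a sum of $L$ independent symmetric signs. Let $\phi_L$ be the increasing piecewise linear homeomorphism that carries $m$ to the measure with density $g_L:=1+\frac12\sgn Z_L$.

The transfer operators of $D$ and $R$ contract the variation by the factor $\frac12$, and that of $\phi_L$ is bounded on $BV$. So we can choose $\ell=\ell(L)\ge1$ such that the operator of $H_L:=\phi_L\circ R^\ell$ contracts the variation of mean zero functions by the factor $\frac12$. Then $\cal F:=\{D,H_1,H_2,\ldots\}$ satisfies (DEC). The class of densities $1+u$ with $u$ odd and $|u|\le\frac12$ is preserved by the operator of $D$. It is sent to $1$ by that of $R$, and hence to $g_L$ by that of $H_L$. Since $g_L$ lies in the class, (MIN) and (SUP) follow.

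Take $v_i=r$ and choose the maps in stages. Once $T_1,\ldots,T_a$ are chosen, put $L=(a+1)^3$ and append $H_L$ followed by $L-1$ copies of $D$. Then $\cal T^{a+1}$ has density $g_L$. Uniformly in $0\le j\le L$, the sum $S_{a+1+j}$ differs by $o(\sqrt L)$ from the centered version of $Z_j\circ\cal T^{a+1}$. By symmetry and exchangeability of the signs,
\[
\Sigma_{a+1+j}^2=j-\tfrac14(j/L)^2(\E|Z_L|)^2+o(L),\qquad (\E|Z_L|)^2\le L.
\]
Also $\Sigma_k^2=o(L)$ for $k\le a$. For $n=a+L+1$, it follows that $\Sigma_n^2\asymp L$ and $N_n(1)=n-o(L)$, whence $\|W_n(1)-S_n/\Sigma_n\|_2\to0$. By the classical central limit theorem, the law of $Z_L\circ\cal T^{a+1}/\sqrt L$ converges, together with its first two moments, to the law with density $(1+\frac12\sgn x)e^{-x^2/2}/\sqrt{2\pi}$. So along these $n$ the limit law of $W_n(1)$ is not Gaussian.
\end{exam}

\end{document}
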